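\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\pd}{projdim}
\DeclareMathOperator{\id}{injdim}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\fadim}{fadim}
\DeclareMathOperator{\wdt}{width}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Cogen}{Cogen}
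\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sK}{\mathsf K}
\newcommand{\NN}{\mathbb N}
\newcommand{\Lo}{\otimes^{\mathbf L}}

\title{Two-sided grades and tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen, Reiten, Todorov and Zhu proved that an artin algebra has dominant dimension at least $2$ exactly when some tilting module is both a quotient and a submodule of projective-injective modules. We solve the underlying existence problem without reference to projective-injective modules.

For each indecomposable projective $P_i$, prescribe a degree $a_i$ before which it may not occur in the minimal projective resolution. Prescribe degrees $b_j$ for the indecomposable injectives in the same way. We show that a tilting module with these properties exists if and only if a cotilting module does, and that this happens if and only if $a_i+b_j\le g_{ij}$ for all $i,j$. Here $(g_{ij})$ is a matrix of two-sided grades which refines the dominant dimension. We construct both modules, characterize them by a minimality property, and decide when they coincide. The results hold for Hom-finite Krull--Schmidt exact categories with a projective generator and an injective cogenerator. Finally, we show that every finite system of such inequalities is realized by an algebra of finite global dimension.
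\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix an artin algebra $\Lambda$ with duality $D$. Modules are finitely generated, and they are left modules unless stated otherwise. We write $S_1,\dots,S_n$ for the simple modules, and $P_i$ and $I_i$ for the projective cover and the injective envelope of $S_i$. Tilting modules may have any finite projective dimension, and cotilting modules any finite injective dimension (Definition~\ref{def:tilting}). We put $\NN=\{0,1,2,\dots\}$ and $\inf\emptyset=\infty$.

Let $\widetilde Q$ be the largest basic projective-injective module and let $\cC_\Lambda=\Gen\widetilde Q\cap\Cogen\widetilde Q$. Building on work of Crawley-Boevey and Sauter \cite{CBS} on Auslander algebras, Nguyen, Reiten, Todorov and Zhu proved in \cite[Theorem 1]{NRTZ} that
\[
\domdim\Lambda\ge2\iff\cC_\Lambda\text{ has a tilting module}\iff\cC_\Lambda\text{ has a cotilting module}.
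\]
They considered classical tilting and cotilting modules, and described them by the cosyzygies of the $P_i$ and the syzygies of the $I_i$. The higher cosyzygies, which appear in \cite{CX}, were treated by Pressland and Sauter \cite{PS1}. Adachi and Tsukamoto \cite{AT} replaced $\widetilde Q$ by an injective module of projective dimension at most one, and Cruz and Psaroudakis \cite{CP} by certain self-orthogonal modules. In all these results the same module generates and cogenerates, and the obstruction is a single number.

Membership in $\cC_\Lambda$ only says that certain simple modules are absent from the top and from the socle. We therefore ask which conditions of this kind, in any degrees, a tilting module can satisfy. For $a,b\in\NN^n$, put
\[
\cC(a,b)=\{X\mid \Ext^t_\Lambda(X,S_i)=0\text{ for }t<a_i,\quad \Ext^t_\Lambda(S_j,X)=0\text{ for }t<b_j\}.
\]
The answer is given by the \emph{grade matrix} of $\Lambda$, with entries
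\[
g_{ij}=\inf\{t\mid H_t(DS_i\Lo_\Lambda D\Lambda\Lo_\Lambda S_j)\ne0\}.
\]
For an algebra given by a quiver with relations over a field, $g_{ij}$ is the first degree in which $\Lambda e_i\otimes e_j\Lambda$ occurs in the minimal projective resolution of the bimodule $D\Lambda$. Our main result is the following (see Theorem~\ref{thm:main} and Proposition~\ref{prop:unique}).

\begin{mainthm}\label{A}
Let $\Lambda$ be any artin algebra and let $a,b\in\NN^n$.
\begin{enumerate}
\item These conditions are equivalent:
\begin{enumerate}
\item[(a)] $a_i+b_j\le g_{ij}$ for all $i$ and $j$,
\item[(b)] there is a tilting module in $\cC(a,b)$,
\item[(c)] there is a cotilting module in $\cC(a,b)$,
\item[(d)] some module in $\cC(a,b)$ has faithful dimension at least $\max a+\max b$.
\end{enumerate}
\item Assume that they hold. Let $\Sigma_tX$ be the cokernel of the minimal left $\add\{P_l\mid a_l\le t\}$-approximation of $X$. Then
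\[
T_a=\bigoplus_i\Sigma_0\Sigma_1\cdots\Sigma_{a_i-1}P_i
\]
is a tilting module in $\cC(a,b)$. It is the only basic one for which the projective dimensions of the indecomposable summands add up to at most $\sum_ia_i$.
\item Dually, let $\Theta_tX$ be the kernel of the minimal right $\add\{I_l\mid b_l\le t\}$-approximation of $X$. Then $C_b=\bigoplus_j\Theta_0\Theta_1\cdots\Theta_{b_j-1}I_j$ is a cotilting module in $\cC(a,b)$, with the dual uniqueness property.
\end{enumerate}
\end{mainthm}

Suppose that $a$ and $b$ are $0$ on the summands of $\widetilde Q$ and $1$ elsewhere. Then $\cC(a,b)=\cC_\Lambda$ and (a) says that $\domdim\Lambda\ge2$, so we recover \cite[Theorem 1]{NRTZ}. In this case (d) shows that a faithfully balanced module in $\cC_\Lambda$ is already enough. We also prove that the classical tilting module in $\cC_\Lambda$ is the only basic one of \emph{any} projective dimension if and only if all simple right modules have grade at most $2$ (Corollary~\ref{cor:domdim}).

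We prove Theorem~\ref{A} for exact categories with a projective generator and an injective cogenerator. This form includes the existence criterion of \cite{AT}, and applies to Cohen--Macaulay modules over orders. We also allow $a_i$ and $b_j$ to be infinite, in which case Wakamatsu tilting objects take the place of tilting objects.

When $a$ and $b$ take only the values $0$ and $1$, the criterion becomes a double centralizer property. Thus $\widetilde Q$ may be replaced by an arbitrary projective module on one side and an unrelated injective module on the other (Section~\ref{sec:idempotents}).

\begin{mainthm}\label{B}
For idempotents $e,f\in\Lambda$, these conditions on $\cC=\Gen(\Lambda e)\cap\Cogen D(f\Lambda)$ are equivalent:
\begin{enumerate}
\item $\cC$ contains a tilting module of projective dimension at most one,
\item $\cC$ contains a cotilting module of injective dimension at most one,
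\item $\cC$ contains a faithfully balanced module,
\item $\Lambda e$ and $f\Lambda$ are faithful, and whenever $\lambda\in\End((\Lambda e)_{e\Lambda e})$ and $\rho\in\End({}_{f\Lambda f}(f\Lambda))$ satisfy $x\lambda(y)=\rho(x)y$ for all $x,y$, there is $u\in\Lambda$ with $\lambda(y)=uy$ and $\rho(x)=xu$ for all $x,y$.
\end{enumerate}
\end{mainthm}

By \cite[Theorem 2]{NRTZ}, the tilting and the cotilting module of $\cC_\Lambda$ agree exactly when $\id\Lambda\le2\le\domdim\Lambda$. In Section~\ref{sec:coincide} we obtain a matrix form of these inequalities.

\begin{mainthm}\label{C}
Assume the conditions of Theorem~\ref{A}. Then $T_a\cong C_b$ if and only if $\Lambda$ has finite selfinjective dimension on at least one side and $\Ext^t_\Lambda(I_j,P_i)=0$ for all $i,j$ and all $t>a_i+b_j$.
\end{mainthm}

The minimum of the $i$-th row of $(g_{ij})$ is the grade of $DS_i$, and the minimum of the $j$-th column is the grade of $S_j$. In Section~\ref{sec:tensor} we show that a submatrix is subject to no further restriction. In particular, the criterion in Theorem~\ref{A} cannot be reduced to the grades of the simple modules involved.

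\begin{mainthm}\label{D}
Let $p,q\ge1$, $\alpha\in\NN^p$, $\beta\in\NN^q$, and let $\gamma_{uv}\in\NN\cup\{\infty\}$ satisfy $\gamma_{uv}\ge\max(\alpha_u,\beta_v)$. Over any field there is a finite dimensional algebra with acyclic quiver, together with distinct vertices $i_1,\dots,i_p$ and distinct vertices $j_1,\dots,j_q$, such that
\[
g_{i_uj_v}=\gamma_{uv},\qquad\min_jg_{i_uj}=\alpha_u,\qquad\min_ig_{ij_v}=\beta_v.
\]
Hence, for $a$ supported on the $i_u$ and $b$ supported on the $j_v$, there is a tilting module in $\cC(a,b)$ if and only if $a_{i_u}\le\alpha_u$, $b_{j_v}\le\beta_v$ and $a_{i_u}+b_{j_v}\le\gamma_{uv}$ for all $u,v$.
\end{mainthm}

Several ingredients come from earlier work. The projective resolution of $T_a$ is an iterated silting mutation in the sense of \cite{AI}. It is modelled on the Chuang--Rouquier construction of perverse equivalences for symmetric algebras, see \cite[\S3.1]{CR}. For $a\in\{0,1\}^n$, the module $T_a$ is a $P$-special tilting module of \cite{PS2}, and related modules over $n$-Gorenstein algebras are constructed in \cite{IZ}. The one-sided case $b=0$ has a counterpart for infinitely generated tilting modules over commutative noetherian rings \cite{APST}. The use of bimodule resolutions to measure dominant dimension goes back to Nakayama and M\"uller, see \cite{M}. The main new point here is the exact criterion for satisfying the conditions on both sides at once.

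\section{The subcategories $\cC(a,b)$ and the grade matrix}

Let $k$ be a commutative ring which is artinian or complete noetherian local. Throughout, $\cE\neq0$ is an idempotent complete $k$-linear exact category whose Hom-sets are finitely generated $k$-modules. Thus $\cE$ is Krull--Schmidt, and minimal $\add M$-approximations exist for every object $M$. We assume that $\cE$ has enough projectives and enough injectives, and that these form the categories $\add P$ and $\add I$ for basic objects
\[
P=P_1\oplus\dots\oplus P_n,\qquad I=I_1\oplus\dots\oplus I_m.
\]
The hypotheses are self-dual. An exact sequence in $\cE$ is one obtained by splicing conflations.

The main example is $\modd\Lambda$. Others are the modules with a standard filtration over a quasi-hereditary algebra, and the Cohen--Macaulay modules over an order over a complete regular local ring. See \cite{E,S} for tilting theory, and \cite{HKR} for dominant dimension, in exact categories.

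\subsection{Width and depth}

Put $A=\End(P)^{op}$ and $B=\End(I)^{op}$. These rings are noetherian and semiperfect. The functor $\Hom(P,-)\colon\cE\to\modd A$ is exact and fully faithful, and we use it to identify $\add P$ with $\proj A$, so that $P_i=Ae_i$. Dually, $\Hom(-,I)$ takes values in right $B$-modules, and $\Hom(I_j,I)=f_jB$ for an idempotent $f_j$. Let $L_i$ be the top of $e_iA$ and let $L'_j$ be the top of $Bf_j$.

For a chain complex $N$, we write $\inf N=\inf\{t\mid H_tN\ne0\}$ and $N[s]_t=N_{t-s}$. If $X^\bullet$ is a cochain complex, then $\Hom(X^t,Y)$ is placed in homological degree $t$.

\begin{defn}
For $X\in\cE$, let $\wdt_iX$ be the first degree in which $P_i$ is a summand of the minimal projective resolution of $X$. Let $\dep_jX$ be the first degree in which $I_j$ is a summand of its minimal injective coresolution. Equivalently,
\[
\wdt_iX=\inf\bigl(L_i\Lo_A\Hom(P,X)\bigr),\qquad \dep_jX=\inf\bigl(\Hom(X,I)\Lo_BL'_j\bigr).
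\]
For \textbf{weights} $a\in(\NN\cup\{\infty\})^n$ and $b\in(\NN\cup\{\infty\})^m$, put
\[
\cC(a,b)=\{X\in\cE\mid\wdt_iX\ge a_i\text{ and }\dep_jX\ge b_j\text{ for all }i,j\}.
\]
A weight is \textbf{finite} if all its entries are finite.
\end{defn}

For $\modd\Lambda$ this agrees with the definition in the introduction. The long exact Tor sequences show that $\cC(a,b)$ is closed under extensions, and that a conflation $0\to X\to Y\to Z\to0$ gives
\begin{equation}\label{eq:depth}
\dep_jX\ge\min(\dep_jY,\ \dep_jZ+1).
\end{equation}

\begin{lem}\label{lem:exact}
Let $X^0\to X^1\to\cdots$ be a complex in $\cE$ and let $r\in\NN$. Then $\inf\Hom(X^\bullet,I)\ge r$ if and only if its initial part extends to an exact sequence $0\to X^0\to\dots\to X^r\to Z\to0$.
\end{lem}

\begin{proof}
The case $r=0$ is trivial. If $d\colon X^0\to X^1$ is an inflation, then $\Hom(d,I)$ is onto. Conversely, if $\Hom(d,I)$ is onto, then an inflation from $X^0$ to an injective object factors through $d$. As $\cE$ is idempotent complete, it follows that $d$ is an inflation, by the dual of \cite[Proposition 7.6]{Bu}. In this case the complex $\Coker d\to X^2\to\cdots$ has the same homology under $\Hom(-,I)$ as $X^\bullet$, with degrees lowered by one. Now use induction on $r$.
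\end{proof}

\subsection{The grade matrix}

Let $W=\Hom(P,I)$, an $A$-$B$-bimodule. Choose a resolution $F_j$ of $L'_j$ by finitely generated projective $B$-modules, and consider the complex of $A$-modules $N_j=W\otimes_BF_j$. For $P'\in\add P$ there is a natural isomorphism
\begin{equation}\label{eq:N}
\Hom(P',I)\otimes_BF_j\cong\Hom_A(P',N_j).
\end{equation}

\begin{defn}
The \textbf{grade matrix} of $\cE$ has entries
\[
g_{ij}=\inf(L_i\Lo_AN_j)=\inf(L_i\Lo_AW\Lo_BL'_j).
\]
A pair of weights $(a,b)$ is \textbf{admissible} if $a_i+b_j\le g_{ij}$ for all $i,j$.
\end{defn}

Passing to $\cE^{op}$ transposes the matrix and interchanges width and depth. For $\cE=\modd\Lambda$ with $\Lambda$ basic, we have $A=B=\Lambda$ and $W=D\Lambda$, and $N_j$ is obtained by applying the Nakayama functor to a projective resolution of $S_j$.

The number $g_{ij}$ is the first degree in which $P_i$ occurs in the minimal projective resolution of the complex $N_j$. Unless $N_j$ is acyclic, this resolution starts in degree $\inf N_j=\dep_jP$ with the projective cover of the lowest homology of $N_j$. Together with the dual statement, this gives
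\begin{equation}\label{eq:min}
\dep_jP=\min_ig_{ij},\qquad\wdt_iI=\min_jg_{ij}.
\end{equation}

\subsection{Tilting objects and faithful dimension}

\begin{defn}\label{def:tilting}
An object $T$ is \textbf{self-orthogonal} if $\Ext^s(T,T)=0$ for all $s>0$. It is \textbf{tilting} if moreover $\pd T<\infty$ and there is an exact sequence $0\to P\to T^0\to\dots\to T^r\to0$ with all $T^s\in\add T$. A \textbf{cotilting} object is a tilting object of $\cE^{op}$.

The \textbf{faithful dimension} $\fadim M$ of an object $M$ is the supremum of all $r$ for which there is an exact sequence
\begin{equation}\label{eq:fadim}
0\to P\to M^0\to\dots\to M^{r-1}\to Z\to0,\qquad M^t\in\add M,
\end{equation}
that stays exact under $\Hom(-,M)$. A self-orthogonal object of infinite faithful dimension is called \textbf{Wakamatsu tilting}.
\end{defn}

For modules, faithful dimension and its symmetry are due to Buan and Solberg \cite{BS}. A module $M$ is faithful if and only if $\fadim M\ge1$, and faithfully balanced if and only if $\fadim M\ge2$.

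\begin{lem}\label{lem:fadim}
Let $M\in\cE$ and $E=\End(M)^{op}$. Let $F$ be a projective resolution of the $E$-module $\Hom(M,I)$. For $X\in\cE$, let $\Phi(X)$ be the cone of the composition map
\[
\Hom(X,M)\otimes_EF\to\Hom(X,I).
\]
Then $\Phi(M)$ is acyclic and $\inf\Phi(P)=\fadim M$. Moreover, $M$ has the same faithful dimension in $\cE$ and in $\cE^{op}$.
\end{lem}

\begin{proof}
The first claim is clear. By Yoneda's lemma, every resolution of the right $E$-module $\Hom(P,M)$ by finitely generated projectives arises by applying $\Hom(-,M)$ to a complex $P\to M^0\to M^1\to\cdots$ with $M^t\in\add M$. Since $\Hom(M^t,M)\otimes_E\Hom(M,I)\cong\Hom(M^t,I)$, the homology of $\Phi(P)$ is that of
\[
\cdots\to\Hom(M^1,I)\to\Hom(M^0,I)\to\Hom(P,I),
\]
with the last term in degree $0$. If $\inf\Phi(P)\ge r$, then Lemma~\ref{lem:exact} gives a sequence \eqref{eq:fadim}. Conversely, a sequence \eqref{eq:fadim} gives the beginning of such a resolution, and the same lemma shows that $\inf\Phi(P)\ge r$.

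Finally, $\Phi(P)$ is the cone of $\Hom(P,M)\Lo_E\Hom(M,I)\to\Hom(P,I)$, and this description is self-dual.
\end{proof}

By dimension shifting, the coresolution of $P$ in the definition of a tilting object $T$ stays exact under $\Hom(-,T)$. So tilting objects are Wakamatsu tilting, and by Lemma~\ref{lem:fadim} so are cotilting objects.

\section{The grade matrix and tilting objects (or cotilting objects)}

We first show that admissibility is necessary. Then we construct the objects $T_a$ and prove the main theorem.

\subsection{Necessity of the numerical condition}

\begin{prop}\label{prop:ineq}
For every $M\in\cE$ and all $i,j$,
\[
g_{ij}\ge\min(\fadim M,\ \wdt_iM+\dep_jM).
\]
\end{prop}

\begin{proof}
Take $r,w,d\in\NN$ with $r\le\fadim M$, $w\le\wdt_iM$ and $d\le\dep_jM$. We use the notation of Lemma~\ref{lem:fadim}.

The minimal projective resolution of $L_i$ has the form $\Hom(R,P)$ for a complex $R=(R^0\to R^1\to\cdots)$ in $\add P$. Then $\Hom(R,X)$ computes $L_i\Lo_A\Hom(P,X)$, naturally in $X$. In particular $\inf\Hom(R,M)\ge w$. Hence this complex of right $E$-modules has a resolution by finitely generated projectives concentrated in degrees $\ge w$. By Yoneda's lemma, the resolution is $\Hom(u,M)$ for a chain map $u\colon R\to M^\bullet$, where $M^t\in\add M$ and $M^t=0$ for $t<w$.

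Let $K$ be the cocone of $u$, so that $K^t=R^t\oplus M^{t-1}$ and $K^t=0$ for $t<0$. The complex $\Hom(K,M)$ is acyclic, and therefore so is $\Hom(K,M)\otimes_EF$. It follows that $\Hom(K,I)$ has the same homology as the total complex of the first quadrant double complex $\Phi(K)$. By Lemma~\ref{lem:fadim} we have $\inf\Phi(K^t)\ge r$ for every $t$. Thus $\inf\Hom(K,I)\ge r$.

Now apply $-\otimes_BF_j$ to the triangle of complexes of right $B$-modules
\[
\Hom(M^\bullet,I)\to\Hom(R,I)\to\Hom(K,I)\to\Hom(M^\bullet,I)[1].
\]
The first term then has no homology below degree $w+d$, because $\dep_jM^t\ge d$ for all $t$ and $M^t=0$ for $t<w$. The third term has no homology below degree $r$. The second term computes $L_i\Lo_AW\Lo_BL'_j$. Hence $g_{ij}\ge\min(r,w+d)$.
\end{proof}

\subsection{Complexes attached to a weight}

Fix a weight $a$, and put $\cP_t=\add\{P_l\mid a_l\le t\}$ for $t\in\mathbb Z$. An \textbf{$a$-complex} is a chain complex $Y$ with $Y_t\in\cP_t$ for all $t$. Thus an object lies in $\cC(a,0)$ if and only if its minimal projective resolution is an $a$-complex.

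For each $i$ with $a_i<\infty$ we construct an $a$-complex $X=X(i)$, working in $\modd A$. Put $X_{a_i}=P_i$, and $X_t=0$ for $t>a_i$ and for $t<0$. For $t=a_i,\dots,1$ in turn, choose a minimal left $\cP_{t-1}$-approximation $\Coker d_{t+1}\to X_{t-1}$, and let $d_t\colon X_t\to X_{t-1}$ be the induced map. For every $t$ we then have:
\begin{equation}\label{eq:factor}
\text{if }h\colon X_t\to P'\text{ with }P'\in\cP_{t-1}\text{ and }hd_{t+1}=0,\text{ then }h\text{ factors through }d_t.
\end{equation}
We denote the homotopy category of complexes of $A$-modules by $\sK$.

\begin{lem}\label{lem:complex}
Let $a_i<\infty$ and let $Y$ be an $a$-complex.
\begin{enumerate}
\item $\Hom_{\sK}(X(i),Y[s])=0$ for all $s>0$.
\item Every map $P_i\to Y_{a_i}$ is the component in degree $a_i$ of a chain map $X(i)\to Y$.
\item The differentials of $X(i)$ are radical maps, and its ring of chain endomorphisms is local.
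\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\varphi\colon X\to Y[s]$ be a nonzero chain map, and let $t$ be maximal with $\varphi_t\ne0$. Then $\varphi_td_{t+1}=0$ and $Y_{t-s}\in\cP_{t-1}$, so $\varphi_t=hd_t$ for some $h$ by \eqref{eq:factor}. Subtracting the null-homotopic map defined by $h$ leaves a chain map which vanishes in degrees $\ge t$. After finitely many steps we reach zero.

(2) Suppose that compatible components $\varphi_q$ have been defined for $q\ge t$. The map $d^Y_t\varphi_t\colon X_t\to Y_{t-1}$ vanishes on the image of $d_{t+1}$. By \eqref{eq:factor} it equals $\varphi_{t-1}d_t$ for some $\varphi_{t-1}$.

(3) The map $d_{a_i}$ is radical because $P_i\notin\cP_{a_i-1}$. If $d_t$ were not radical for some $t<a_i$, there would be a nonzero split epimorphism from $X_t$ vanishing on the image of $d_{t+1}$. This contradicts the minimality of the approximation with target $X_t$.

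Let $\varphi$ be a chain endomorphism. If $\varphi_{a_i}$ is invertible, then minimality of the approximations shows, by descending induction, that all $\varphi_t$ are invertible. Since $\End(P_i)$ is local, one of $\varphi$ and $1-\varphi$ is therefore invertible.
\end{proof}

\subsection{Existence of tilting and cotilting objects in $\cC(a,b)$}

We apply Lemma~\ref{lem:complex}(1) to the resolution of $I$ in order to show that $X(i)$ resolves an object of $\cE$. We then apply it to the resolution of $N_j$ in order to bound the depth of this object.

\begin{prop}\label{prop:T}
Let $(a,b)$ be admissible.
\begin{enumerate}
\item For $a_i<\infty$, the complex $X(i)$ is the minimal projective resolution of an indecomposable object $T_i$, and $\pd T_i=a_i$. The object $T_a=\bigoplus_{a_i<\infty}T_i$ is basic.
\item $T_a\in\cC(a,b)$.
\item Let $Y\in\cC(a,0)$. Then $\Ext^s(T_a,Y)=0$ for $s>0$, and there is a conflation $0\to Y'\to T'\to Y\to0$ with $T'\in\add T_a$ and $Y'\in\cC(a,0)$.
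\item $T_a$ is Wakamatsu tilting. If $a$ is finite, then $T_a$ is tilting.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By \eqref{eq:min} we have $I\in\cC(a,0)$. Applying Lemma~\ref{lem:complex}(1) to the minimal projective resolution of $I$, we see that
\[
\Hom(X_0,I)\to\Hom(X_1,I)\to\dots\to\Hom(X_{a_i},I)\to0
\]
is exact. Lemma~\ref{lem:exact} now gives an exact sequence
\begin{equation}\label{eq:res}
0\to P_i\to X_{a_i-1}\to\dots\to X_0\to T_i\to0
\end{equation}
in $\cE$, where $T_i=P_i$ if $a_i=0$. By Lemma~\ref{lem:complex}(3), this resolution is minimal and $T_i$ is indecomposable. The $T_i$ are pairwise non-isomorphic, since their resolutions have different last terms.

(2) Each $X(i)$ is an $a$-complex, so $T_a\in\cC(a,0)$. Fix $j$ and $d\in\NN$ with $d\le b_j$. Let $Y$ be the minimal projective resolution of $N_j$. The object $P_l$ first occurs in $Y$ in degree $g_{lj}\ge a_l+d$. Hence $Y[-d]$ is an $a$-complex.

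By \eqref{eq:res}, the map $\Hom(T_i,I)\to\Hom(X(i),I)$ is a quasi-isomorphism of complexes of right $B$-modules. Tensoring with $F_j$ and using \eqref{eq:N}, we obtain
\[
\Tor^B_t(\Hom(T_i,I),L'_j)\cong H_t\Hom_A(X(i),N_j)\cong\Hom_{\sK}\bigl(X(i),Y[-d][d-t]\bigr).
\]
By Lemma~\ref{lem:complex}(1), this vanishes for $t<d$. Thus $\dep_jT_i\ge b_j$.

(3) The vanishing of Ext is Lemma~\ref{lem:complex}(1), applied to the minimal projective resolution $Y_\bullet$ of $Y$. Let $p\colon T'\to Y$ be a right $\add T_a$-approximation. Since $Y_0\in\cP_0\subseteq\add T_a$, the deflation $Y_0\to Y$ factors through $p$. Hence $p$ is a deflation. Let $Y'$ be its kernel.

Fix $l$ and write $\theta_t=\Tor_t^A(L_l,\Hom(P,-))$. For $t<a_l$ we have an exact sequence
\[
\theta_{t+1}(T')\to\theta_{t+1}(Y)\to\theta_t(Y')\to\theta_t(T')=0.
\]
It suffices to show that the first map is onto. If $t+1<a_l$, its target is zero. If $t+1=a_l$, its target is $L_l\otimes_AY_{a_l}$, which is the sum of the images of $\theta_{a_l}(T_l)=L_l\otimes_AP_l$ under all maps $P_l\to Y_{a_l}$. By Lemma~\ref{lem:complex}(2), each of these maps comes from a morphism $T_l\to Y$, and that morphism factors through $p$. Hence $Y'\in\cC(a,0)$.

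(4) By (2) and (3), $T_a$ is self-orthogonal. Applying (3) repeatedly, starting with $Y=I$, gives an $\add T_a$-resolution of $I$ which stays exact under $\Hom(T_a,-)$. So $T_a$ has infinite faithful dimension in $\cE^{op}$, and hence in $\cE$ by Lemma~\ref{lem:fadim}.

Let $\cY$ be the class of objects with a finite exact coresolution by $\add T_a$. We have $\Ext^1(\cY,T_a)=0$, so the horseshoe argument shows that $\cY$ is closed under extensions. It is also closed under kernels of deflations. Indeed, let $0\to Y'\to Y\to Y''\to0$ be a conflation with $Y,Y''\in\cY$. Choose a conflation $0\to Y\to T^0\to Z\to0$ with $T^0\in\add T_a$ and $Z\in\cY$. The cokernel of $Y'\to T^0$ is an extension of $Z$ by $Y''$, and so $Y'\in\cY$.

If $a$ is finite, induction on $a_i$ using \eqref{eq:res} now shows that every $P_i$ lies in $\cY$. Thus $T_a$ is tilting.
\end{proof}

By construction $T_i=\Sigma_0\Sigma_1\cdots\Sigma_{a_i-1}P_i$, in the notation of Theorem~\ref{A}. We write $C_b$ for the object obtained by the same construction from the weight $b$ in $\cE^{op}$.

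\begin{thm}\label{thm:main}
For arbitrary weights $a$ and $b$, these conditions are equivalent:
\begin{enumerate}
\item $(a,b)$ is admissible,
\item $\cC(a,b)$ contains a Wakamatsu tilting object of finite projective dimension,
\item $\cC(a,b)$ contains a Wakamatsu tilting object of finite injective dimension,
\item $\cC(a,b)$ contains an object $M$ with $\fadim M\ge\max a+\max b$.
\end{enumerate}
When they hold, $T_a$ is a projective generator and $C_b$ is an injective cogenerator of the exact category $\cC(a,b)$. There is a tilting object in $\cC(a,b)$ if and only if they hold and $a$ is finite. There is a cotilting object in $\cC(a,b)$ if and only if they hold and $b$ is finite.
\end{thm}

\begin{proof}
Proposition~\ref{prop:T} and its dual give (1)$\Rightarrow$(2) and (1)$\Rightarrow$(3). Each of (2) and (3) implies (4), and (4) implies (1) by Proposition~\ref{prop:ineq}. The claim about $T_a$ follows from Proposition~\ref{prop:T}(3) and \eqref{eq:depth}, and the claim about $C_b$ is dual.

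If $(a,b)$ is admissible and $a$ is finite, then $T_a$ is tilting. Conversely, let $T\in\cC(a,b)$ be tilting. Then (2) holds. If $\wdt_iT$ were infinite, the finite $\add T$-coresolution of $P$ would give $\wdt_iP=\infty$, whereas $\wdt_iP=0$. So $a$ is finite. The last statement is dual.
\end{proof}

\begin{cor}
If $a$ is finite and $(a,0)$ is admissible, then $\dep_jT_a=\min_i(g_{ij}-a_i)$.
\end{cor}

\begin{proof}
Call the right hand side $b_j$. Then $(a,b)$ is admissible, so $\dep_jT_a\ge b_j$. Proposition~\ref{prop:ineq} gives the reverse inequality.
\end{proof}

\subsection{Uniqueness, and coincidence of $T_a$ and $C_b$}\label{sec:coincide}

In this subsection $(a,b)$ is an admissible pair of finite weights.

\begin{lem}\label{lem:shift}
For $U\in\cE$ and $c,t\in\NN$, these conditions are equivalent:
\begin{enumerate}
\item $\Ext^s(U,T_l)=0$ whenever $a_l<t$ and $s>c$,
\item $\Ext^s(U,P_l)=0$ whenever $a_l<t$ and $s>c+a_l$.
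\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the vanishing in (2) holds for all $P_h$ with $a_h<a_l$. Then the term $X_q$ of $X(l)$ satisfies $\Ext^s(U,X_q)=0$ for $q<a_l$ and $s>c+q$. Dimension shifting along \eqref{eq:res} gives $\Ext^s(U,T_l)\cong\Ext^{s+a_l}(U,P_l)$ for all $s>c$. This proves (2)$\Rightarrow$(1) directly, and (1)$\Rightarrow$(2) by induction on $a_l$.
\end{proof}

\begin{prop}\label{prop:unique}
Let $T\in\cC(a,0)$ be a basic tilting object. The projective dimensions of its indecomposable summands add up to at least $\sum_ia_i$, with equality if and only if $T\cong T_a$.
\end{prop}

\begin{proof}
The projective resolution of $T$ is a silting object of the Krull--Schmidt category $\sK^b(\proj A)$. By \cite[Theorem 2.27]{AI}, the classes of its indecomposable summands form a basis of the Grothendieck group, which is $\bigoplus_i\mathbb Z[P_i]$. In particular there are $n$ summands.

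A summand of projective dimension at most $t$ is resolved by objects of $\cP_t$. Hence the number of such summands is at most $\#\{i\mid a_i\le t\}$. This proves the inequality, and shows that equality forces these two numbers to agree for every $t$. Equality does hold for $T_a$.

Assume equality. We show by induction on $t$ that the summands of projective dimension $t$ are the $T_i$ with $a_i=t$. By counting, it suffices to show that every such summand $U$ lies in $\add T_a$. We claim that
\[
\Ext^s(U,P_l)=0\quad\text{for all }l\text{ and all }s>a_l.
\]
For $a_l\ge t$ this holds because $\pd U=t$. For $a_l<t$ it follows from Lemma~\ref{lem:shift}, because the corresponding $T_l$ are summands of $T$ by induction.

Let $Y\in\cC(a,0)$ have minimal projective resolution $Y_\bullet$. The claim gives $\Ext^{q+1}(U,Y_q)=0$ for all $q$, and hence embeddings
\[
\Ext^1(U,Y)\hookrightarrow\Ext^2(U,\Omega Y)\hookrightarrow\dots\hookrightarrow\Ext^{t+1}(U,\Omega^tY)=0.
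\]
So the conflation of Proposition~\ref{prop:T}(3) which ends in $U$ splits, and $U\in\add T_a$.
\end{proof}

This completes the proof of Theorem~\ref{A}. Theorem~\ref{C} is the case $\cE=\modd\Lambda$ of the next result.

\begin{thm}\label{thm:coincide}
We have $T_a\cong C_b$ if and only if the following two conditions hold:
\begin{enumerate}
\item $n=m$, and at least one of $\pd I$ and $\id P$ is finite,
\item $\Ext^s(I_j,P_i)=0$ for all $i,j$ and all $s>a_i+b_j$.
\end{enumerate}
In this case both $\pd I$ and $\id P$ are finite.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:shift}, $\Ext^{>0}(C_b,T_a)=0$ if and only if $\Ext^s(C_b,P_i)=0$ for all $i$ and all $s>a_i$. By the dual lemma, applied to each $P_i$ with $c=a_i$, this is equivalent to (2).

Suppose that $T_a\cong C_b$. Then (2) holds, and $n=m$ by counting summands. Since $I$ has a finite resolution by $\add C_b=\add T_a$, we have $\pd I<\infty$. Dually $\id P<\infty$.

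Conversely, assume (1) and (2). By duality we may suppose that $\pd I<\infty$. As $C_b$ has a finite injective coresolution, $p=\pd C_b$ is finite. Since $C_b\in\cC(a,0)$, Proposition~\ref{prop:T}(3) gives conflations
\[
0\to Y^{(q+1)}\to T^{(q)}\to Y^{(q)}\to0\qquad(q\ge0)
\]
with $Y^{(0)}=C_b$ and $T^{(q)}\in\add T_a$. From $\Ext^{>0}(C_b,T_a)=0$ we get
\[
\Ext^1(C_b,Y^{(1)})\cong\Ext^{p+1}(C_b,Y^{(p+1)})=0.
\]
Thus $C_b\in\add T_a$. Both objects are basic with $n=m$ summands, so they are isomorphic.
\end{proof}

\begin{rem}
Take $\cE=\modd\Lambda$ and $a=b=0$. Without the finiteness assumption in (1), the theorem would assert Tachikawa's first conjecture. By \cite{EM}, that conjecture holds for all algebras if and only if his second conjecture does, and a counterexample to the latter is given in the preprint \cite{O}. Our proofs do not use these results.
\end{rem}

\begin{exm}
Consider representations of the quiver $1\to2\leftarrow3$. There is no nonzero projective-injective module. We have $N_1\simeq P_3[1]$, $N_3\simeq P_1[1]$ and $N_2\simeq I_2$, and $I_2$ has the resolution $0\to P_2\to P_1\oplus P_3\to I_2\to0$. Hence
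\[
(g_{ij})=\begin{pmatrix}\infty&0&1\\ \infty&1&\infty\\ 1&0&\infty\end{pmatrix}.
\]
The pair $a=(0,1,0)$, $b=(1,0,1)$ is admissible, and $T_a=P_1\oplus I_2\oplus P_3=C_b$.
\end{exm}

\section{Applications to dominant dimension and double centralizers}

\subsection{Weights defined by a projective-injective object}

Let $Q$ be a basic projective-injective object of $\cE$. Put
\[
J=\{i\mid P_i\notin\add Q\},\qquad J'=\{j\mid I_j\notin\add Q\},\qquad\domdim_Q\cE=\inf_{j\in J'}\dep_jP.
\]
The last number counts the initial terms of the minimal injective coresolution of $P$ which lie in $\add Q$. For $r,s\in\NN$, let $a$ be $r$ on $J$ and $0$ elsewhere, and let $b$ be $s$ on $J'$ and $0$ elsewhere. We write $\cC_Q^{r,s}=\cC(a,b)$. In $\modd\Lambda$ we have $\cC_{\widetilde Q}^{1,1}=\cC_\Lambda$, and $\domdim_{\widetilde Q}$ is the usual dominant dimension.

\begin{lem}\label{lem:block}
For $j\in J'$ we have $\dep_jP=\inf_{i\in J}g_{ij}$. For $i\in J$ we have $\wdt_iI=\inf_{j\in J'}g_{ij}$.
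\end{lem}

\begin{proof}
Let $j\in J'$. If $N_j$ is acyclic, both sides are infinite. Otherwise, let $i\notin J$. Then $P_i$ is injective and not isomorphic to $I_j$, so $\dep_jP_i=\infty$. By \eqref{eq:N}, the complex $e_iN_j$ is acyclic. Hence $P_i$ does not occur in the projective cover of the lowest homology of $N_j$, and the minimum in \eqref{eq:min} is attained on $J$. The second statement is dual.
\end{proof}

\begin{cor}\label{cor:domdim}
The inequality $\domdim_Q\cE\ge r+s$ is equivalent to the existence in $\cC_Q^{r,s}$ of any one of the following: a tilting object, a cotilting object, an object of faithful dimension at least $r+s$. Assume that it holds.
\begin{enumerate}
\item $T_a=Q\oplus\bigoplus_{i\in J}\Omega^{-r}P_i$ is the only basic tilting object in $\cC_Q^{r,s}$ of projective dimension at most $r$. The dual statement holds for $C_b=Q\oplus\bigoplus_{j\in J'}\Omega^sI_j$.
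\item $T_a$ is the only basic tilting object in $\cC_Q^{r,s}$, of any projective dimension, if and only if $\wdt_iI\le r+s$ for all $i$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{lem:block}, $\domdim_Q\cE$ is the infimum of $g_{ij}$ over $J\times J'$. By the same lemma and \eqref{eq:min}, it is a lower bound for $g_{ij}$ whenever $i\in J$ or $j\in J'$. So $(a,b)$ is admissible if and only if $\domdim_Q\cE\ge r+s$, and Theorem~\ref{thm:main} applies.

(1) A minimal left $\add Q$-approximation which is an inflation is an injective envelope. This gives the formula for $T_a$. Every tilting object $T$ has $Q$ as a summand, because the inflation $Q\to P\to T^0$ splits. If $T$ is basic and $\pd T\le r$, the projective dimensions of its $n$ summands therefore add up to at most $r|J|=\sum a_i$. Now apply Proposition~\ref{prop:unique}.

(2) Put $c=r+s$. Suppose that $\wdt_iI>c$ for some $i$. Then $i\in J$, and by \eqref{eq:min} the pair $(a,b)$ remains admissible when $a_i$ is raised to $r+1$. This gives a tilting object in $\cC_Q^{r,s}$ of projective dimension $r+1$.

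Conversely, let $T\not\cong T_a$ be a basic tilting object in $\cC_Q^{r,s}$. Then $p=\pd T>r$ by (1). Let $Y=\Omega^{p-1}T$, with minimal projective resolution $0\to Y_1\to Y_0\to Y\to0$, and let $P_i$ be a summand of $Y_1$. As $P_i\to Y_0$ is a non-split inflation, $i\in J$.

Let $j\in J'$ and $H=H_c(N_j)$. Since $\dep_jP\ge c$, repeated use of \eqref{eq:depth} gives $\dep_jY\ge\min(c,s+p-1)=c$. The long exact Tor sequence and \eqref{eq:N} then show that $\Hom_A(Y_0,H)\to\Hom_A(Y_1,H)$ is onto. The map $Y_1\to Y_0$ is radical, so $\Hom_A(P_i,H/\rad H)=0$. As $\inf N_j\ge c$, this means that $g_{ij}>c$. Lemma~\ref{lem:block} now gives $\wdt_iI>c$.
\end{proof}

\begin{rem}
Let $\cE=\modd\Lambda$ and $Q=\widetilde Q$.
\begin{enumerate}
\item For $r=s=1$, Corollary~\ref{cor:domdim} contains \cite[Theorem 1]{NRTZ}. The number $\wdt_iD\Lambda$ in part (2) is the grade of the simple right module $DS_i$.
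\item The bound on the faithful dimension cannot be lowered, since $\widetilde Q$ lies in every $\cC_{\widetilde Q}^{r,s}$ and $\fadim\widetilde Q=\domdim\Lambda$.
\item Condition (2) of Theorem~\ref{thm:coincide} says that $\Ext^t_\Lambda(D\Lambda,\Lambda)=0$ for $t>r+s$. If $d=\id{}_\Lambda\Lambda$ is finite, then $\Ext^d_\Lambda(D\Lambda,\Lambda)\ne0$. So $T_a\cong C_b$ if and only if $\id{}_\Lambda\Lambda\le r+s\le\domdim\Lambda$, as in \cite{NRTZ,PS1}.
\end{enumerate}
\end{rem}

\begin{rem}
Let $Q$ be a basic injective $\Lambda$-module with $\pd Q\le1$, and let $0\to\Lambda\to U\to Q'\to0$ be a universal extension with $Q'\in\add Q$. The exact category $\cE=\{X\mid\Ext^1_\Lambda(Q,X)=0\}$ has the Bongartz completion $U\oplus Q$ as a projective generator and $D\Lambda$ as an injective cogenerator. Its tilting objects are the tilting modules which it contains, and $Q$ is projective-injective in $\cE$. For a simple module $S$ outside the socle of $Q$ we have $\Ext^t_\Lambda(S,U)\cong\Ext^t_\Lambda(S,\Lambda)$. Hence $\domdim_Q\cE$ is the dominant dimension of $\Lambda$ with respect to $Q$, and Corollary~\ref{cor:domdim} gives the existence criterion in \cite[Theorem 3.10]{AT}. We do not claim to recover the results of \cite{CP} on more general self-orthogonal modules.
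\end{rem}

\subsection{Weights defined by two idempotents}\label{sec:idempotents}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $a_i=0$ if $P_i\in\add\Lambda e$ and $a_i=1$ otherwise. Let $b_j=0$ if $I_j\in\add D(f\Lambda)$ and $b_j=1$ otherwise. Then $\cC=\cC(a,b)$. By Theorem~\ref{A}, each of (1), (2) and (3) is equivalent to the admissibility of $(a,b)$.

By \eqref{eq:min}, the pair $(a,0)$ is admissible if and only if $D\Lambda\in\Gen\Lambda e$, that is, $\Lambda e$ is faithful. Likewise $(0,b)$ is admissible if and only if $\Lambda\in\Cogen D(f\Lambda)$, that is, $f\Lambda$ is faithful. So we may assume that both modules are faithful. Then $T_a$ exists, and (1) holds if and only if $T_a\in\Cogen D(f\Lambda)$.

Choose generators $y_1,\dots,y_r$ of the right $e\Lambda e$-module $\Lambda e$. The map
\[
\iota\colon\Lambda\to(\Lambda e)^r,\qquad u\mapsto(uy_1,\dots,uy_r)
\]
is an injective left $\add\Lambda e$-approximation, so $\add T_a=\add(\Lambda e\oplus\Coker\iota)$. A module lies in $\Cogen D(f\Lambda)$ if and only if no nonzero element is killed by $f\Lambda$, and this holds for $\Lambda e$. Therefore (1) says that the set
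\[
V=\{z\in(\Lambda e)^r\mid f\Lambda z\subseteq\iota(\Lambda)\}
\]
is equal to $\iota(\Lambda)$.

Let $z\in V$. For $x\in f\Lambda$ there is a unique $\rho(x)\in\Lambda$ with $xz=\iota(\rho(x))$. By uniqueness, $\rho$ is an $f\Lambda f$-linear endomorphism of $f\Lambda$. For $c_l\in e\Lambda e$ we have $x\sum z_lc_l=\rho(x)\sum y_lc_l$. Since $f\Lambda$ is faithful, the rule $\lambda(\sum y_lc_l)=\sum z_lc_l$ is well defined, and $(\lambda,\rho)$ is a pair as in (4). Conversely, every such pair arises in this way from $z=(\lambda(y_l))_l\in V$.

Finally, $z=\iota(u)$ if and only if $\lambda$ is left multiplication by $u$. In that case $\rho(x)=xu$, because $\Lambda e$ is faithful. So $V=\iota(\Lambda)$ is equivalent to (4).
\end{proof}

\section{Special class: Tensor products of algebras with acyclic quivers}\label{sec:tensor}

In this section all algebras are given by acyclic quivers with relations over a fixed field, and modules are representations. Thus $P_x$ is spanned by the paths starting at $x$, and $N_j\simeq I_j$ when $j$ is a sink.

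\subsection{Three building blocks}

\begin{lem}\label{lem:blocks}
There are algebras $\Lambda_1,\Lambda_2,\Lambda_3$ whose grade matrices have the submatrices
\[
\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}0&0\\0&\infty\end{pmatrix},
\]
respectively, and such that each row and column involved attains its minimum inside the submatrix.
\end{lem}

\begin{proof}
Let $\Lambda_1$ be the commutative square $1\to2\to4$, $1\to3\to4$ with one additional arrow $1\to4$. We take rows $1,3$ and columns $4,2$, in this order. The module $N_4\simeq I_4$ has top $S_1^2$. Its syzygy has dimension vector $(0,1,1,3)$, so $S_3$ lies in the top of the syzygy. Hence $g_{14}=0$ and $g_{34}=1$.

Next, $N_2$ is the complex $I_4\to I_2$ in degrees $1$ and $0$. This map is onto, and its kernel has dimension vector $(1,0,1,1)$. At the vertex $1$, the kernel consists of the functionals which vanish on the path of length two, so the arrow $1\to3$ acts on it by zero. Thus $S_1$ and $S_3$ lie in the top of the kernel. So $g_{12}=g_{32}=1$, and this is the minimum of column $2$. The top of $D\Lambda_1$ is a sum of copies of $S_1$, so the minimum of row $3$ is also $1$.

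Let $\Lambda_2$ have arrows $1\to2\to3$ and $1\to3$, with the path of length two equal to zero. We take rows $1,2$ and columns $3,2$. The module $N_3\simeq I_3$ has top $S_1\oplus S_2$, so $g_{13}=g_{23}=0$. The complex $N_2$ is $I_3\to I_2$ and has $H_0=S_1$, so $g_{12}=0$. The projective $P_2$ does not occur in the resolution $0\to P_3\to P_1\to I_2\to0$. Hence $g_{22}=1+\wdt_2I_3=1$.

Let $\Lambda_3$ be the path algebra of $4\leftarrow1\to3\leftarrow2$. We take rows $1,2$ and columns $3,4$. The top of $I_3$ is $S_1\oplus S_2$, and $I_4$ has the resolution $0\to P_3\to P_1\to I_4\to0$. So $g_{13}=g_{23}=g_{14}=0$ and $g_{24}=\infty$.
\end{proof}

\subsection{Algebras with a prescribed system of inequalities}

\begin{proof}[Proof of Theorem~\ref{D}]
Call a triple $(\alpha,\beta,\gamma)$ \emph{realizable} if the three equalities of the theorem hold for some algebra and some vertices $i_u$ and $j_v$, not necessarily distinct. The zero triple is realized by the field. By the K\"unneth formula,
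\[
g_{(i,i'),(j,j')}(\Lambda\otimes\Lambda')=g_{ij}(\Lambda)+g_{i'j'}(\Lambda').
\]
Row minima and column minima therefore add as well, and the quiver of $\Lambda\otimes\Lambda'$ is again acyclic. So a finite sum of realizable triples is realizable.

For $1\le t\le\max(\max\alpha,\max\beta)$, use $\Lambda_1$ as follows. Assign to $u$ the second row of the submatrix if $\alpha_u\ge t$, and the first row otherwise. Assign to $v$ the second column if $\beta_v\ge t$, and the first column otherwise. The sum over $t$ of the resulting triples is $(\alpha,\beta,\gamma')$, where $\gamma'_{uv}=\max(\alpha_u,\beta_v)$.

Now fix $(u,v)$ and use $\Lambda_2$ or $\Lambda_3$, assigning the second row only to $u$ and the second column only to $v$. Adding this triple raises the entry $(u,v)$ by $1$ or by $\infty$, and changes nothing else. Hence $(\alpha,\beta,\gamma)$ is realizable.

To make the vertices distinct, tensor with the path algebra of the quiver with $p$ sources, $q$ sinks and one arrow from each source to each sink. Its sources and sinks realize the zero triple. The last statement of the theorem follows from Theorem~\ref{A}.
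\end{proof}

\end{document}
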